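\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\Hbar}{\bar{\mathbb{H}}^n}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Div}{\mathrm{div}}

\title[The isoperimetric property of renormalized area]{A Short Proof of the Sharp Isoperimetric Property of Renormalized Area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bernstein's inequality between the renormalized area of a minimal surface in hyperbolic space and the conformal length of its ideal boundary, including its rigidity statement. The deficit is computed exactly by the divergence theorem.
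\end{abstract}
\maketitle

\section{Introduction}
Let $\Sigma$ be a complete minimal surface in $\Hn$, $n\geq 3$, with $C^2$-regular asymptotic boundary $\partial_\infty\Sigma$; the definitions are recalled in Section \ref{BackgroundSec}. Each $p\in\Hn$ determines a round metric on the ideal boundary of $\Hn$, and we write $L(p)$ for the length of $\partial_\infty\Sigma$ in this metric. The \emph{renormalized area} of Graham and Witten \cite{GW} and Alexakis and Mazzeo \cite{AM} is
\begin{equation}\label{DefEqn}
\mathcal{A}(\Sigma)=\lim_{R\to\infty}\big(|\Sigma\cap B_R(p)|-L(p)\cosh R\big),
\end{equation}
where $|\Sigma\cap B_R(p)|$ is hyperbolic area. The limit is finite and is the same for all $p$; both facts are reproved below. The \emph{conformal length} of the boundary, a case of the conformal volume of Li and Yau \cite{LY}, is
$$
\lambda_c[\partial_\infty\Sigma]=\sup_{p\in\Hn}L(p).
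$$
Bernstein \cite[Theorem 1.1]{B} related these two invariants:

\begin{thm}\label{MainThm}
If $\Sigma\subset\Hn$, $n\geq3$, is a minimal surface with $C^2$-regular asymptotic boundary, then
$$
-2\pi\geq-\lambda_c[\partial_\infty\Sigma]\geq\mathcal{A}(\Sigma).
$$
Both inequalities are equalities when $\Sigma$ is a totally geodesic $\mathbb{H}^2$, and both are strict otherwise.
\end{thm}

The proof in \cite{B} combines the cone comparison of Choe and Gulliver \cite{CG1} with second order expansions of length and area at infinity, and detects equality through a curvature term in these expansions. It relies on results of Bryant \cite{Br} for the bound $\lambda_c\geq2\pi$, for its equality case, and for the existence of a point maximizing $L$. Independently, Nguyen \cite[Theorem 1.5]{N} derived $L(p)\leq-\mathcal{A}(\Sigma)$, with an improvement when $p\notin\Sigma$, from weighted monotonicity theorems and the Graham--Witten expansion. That result is stated without an equality case.

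The proof given here needs no expansions and no maximizing point. Two applications of the divergence theorem give an exact formula for $|\Sigma\cap B_R(p)|$. As $R\to0$ it yields the first inequality. As $R\to\infty$ it yields
\begin{equation}\label{DeficitEqn}
\mathcal{A}(\Sigma)=-L(p)-E(p),\qquad E(p)=\int_\Sigma\tanh^2(r/2)\,|\nabla^\perp r|^2,
\end{equation}
where $r=\dist(\cdot,p)$, and this contains the second. For strictness, we observe that $E$ has a lower semicontinuous extension to the compactification of $\Hn$, which has a zero only when $\Sigma$ is a plane.

\begin{rem}
The vector fields we use are classical. One underlies the cone comparison of \cite{CG1}; see \cite[Lemma A.1]{B}, and compare Anderson's monotonicity formula \cite{An}. The other underlies the monotonicity formula of \cite{CG2}, and its consequence that $L\geq2\pi$ on $\Sigma$ is known; see \cite{M} and \cite[Corollary 1.7]{N}. Formula \eqref{DeficitEqn} is a counterpart in the ball of the half-space relation between renormalized area and Willmore energy in \cite[Proposition 8.1]{AM}. Palmer and P\'ampano \cite{PP} obtained that relation from the divergence theorem; see also \cite[Theorem 4.2]{P}. The Gauss--Bonnet computation in Appendix \ref{BaseApp} is familiar from the study of free boundary surfaces \cite{FS,V}. What we add is the use of the exact remainder $E$, extended to ideal points, to obtain all of Theorem \ref{MainThm}. None of the results just cited is used in the proof.
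\end{rem}

\section{Background}\label{BackgroundSec}
The \emph{ball model centered at $p\in\Hn$} identifies $(\Hn,g)$ with the unit ball in $\mathbb{R}^n$, equipped with $4(1-|\x|^2)^{-2}g_E$, in such a way that $p$ is the origin. Here $g_E$ is the Euclidean metric, and $|\x|=\tanh(r/2)$ for $r=\dist(\cdot,p)$. The closed ball gives a compactification $\Hbar$ that does not depend on $p$.

As in \cite{B}, a surface $\Sigma$ has \emph{$C^2$-regular asymptotic boundary} if it is the interior of a compact embedded $C^2$ surface $\Sigma'$ in the closed ball, whose boundary $\partial\Sigma'=\partial_\infty\Sigma$ lies in $\mathbb{S}^{n-1}$ and which meets $\mathbb{S}^{n-1}$ orthogonally. We do not assume that $\Sigma$ is connected or orientable. The number $L(p)$ is the Euclidean length of $\partial\Sigma'$ in the model centered at $p$. The symbols $\top$ and $\perp$ denote components tangent and normal to $\Sigma$. The position vector $\x$ and its components are measured with $g_E$. Everything else is hyperbolic unless it is marked with a subscript $E$.

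To each $p\in\Hbar$ we attach a smooth vector field on $\Hn$ that points away from $p$ along geodesics:
$$
\X_p=\begin{cases}\tanh(r/2)\,\nabla r=\nabla\log(1+\cosh r) & \text{if } p\in\Hn,\\ \nabla b & \text{if } p\in\partial_\infty\Hn.\end{cases}
$$
Here $b$ is a Busemann function of $p$, that is, $b=-\log x_n$ in a half-space model with $p=\infty$. The standard formulas $\nabla^2r=\coth r\,(g-dr^2)$ and $\nabla^2b=g-db^2$ give, in both cases,
\begin{equation}\label{DerivEqn}
\nabla_{\mathbf{Y}}\X_p=\tfrac12\big(1+|\X_p|^2\big)\mathbf{Y}-g(\X_p,\mathbf{Y})\,\X_p.
\end{equation}
For fixed $q\in\Hn$, the vector $\X_p(q)$ is continuous in $p\in\Hbar$, because in the model centered at $q$ it is $-\frac12\x(p)$.

Extending the definition in \eqref{DeficitEqn}, set
$$
E(p)=\int_\Sigma|\X_p^\perp|^2\in[0,\infty],\qquad p\in\Hbar.
$$
If $p\in\Hn$, then $|\X_p^\perp|=|\x^\perp|$ in the model centered at $p$. As $\x^\perp$ is $C^1$ on $\Sigma'$ and vanishes on $\partial\Sigma'$, it is $O(1-|\x|)$. Hence
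\begin{equation}\label{FiniteEqn}
E(p)=\int_{\Sigma'}\frac{4|\x^\perp|^2}{(1-|\x|^2)^2}\,dA_E<\infty,\qquad p\in\Hn.
\end{equation}

\section{An exact formula for area}
From now on $\Sigma$ is as in Theorem \ref{MainThm}. In this section we fix $p\in\Hn$ and write
$$
B_R=B_R(p),\qquad w(r)=\frac{2\cosh r}{(\cosh r-1)^2}.
$$
Since $|\nabla_\Sigma r|=|\x^\top|/|\x|$ tends to $1$ at $\partial\Sigma'$, every large $R$ is a regular value of $r|_\Sigma$.

\begin{prop}\label{AreaProp}
If $R>0$ is a regular value of $r|_\Sigma$, then
\begin{equation}\label{AreaEqn}
\begin{aligned}
(\cosh R-1)L(p)=|\Sigma\cap B_R|&+\int_{\Sigma\cap B_R}|\X_p^\perp|^2\\
&+(\cosh R-1)\int_{\Sigma\setminus B_R}w(r)\,|\X_p^\perp|^2.
\end{aligned}
\end{equation}
\end{prop}
\begin{proof}
Let $\mathbf{Z}=\nabla r/\sinh r$, so that $\X_p=(\cosh r-1)\mathbf{Z}$. Tracing \eqref{DerivEqn} and the formula for $\nabla^2r$ over the tangent planes of $\Sigma$ gives
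$$
\Div_\Sigma\X_p=1+|\X_p^\perp|^2,\qquad
\Div_\Sigma\mathbf{Z}=\frac{2\cosh r}{\sinh^2r}\,|\nabla^\perp r|^2=w(r)\,|\X_p^\perp|^2.
$$
For a regular value $\rho$, put $s=\tanh(\rho/2)$. The outward flux of $\mathbf{Z}$ through $\Sigma\cap\partial B_\rho$ is
$$
F(\rho)=\frac{1}{\sinh\rho}\int_{\Sigma\cap\partial B_\rho}|\nabla_\Sigma r|=\frac1{s^2}\int_{\Sigma'\cap\{|\x|=s\}}|\x^\top|\,d\ell_E.
$$
It tends to $L(p)$ as $\rho\to\infty$, because $\Sigma'$ is $C^1$ and orthogonal to $\mathbb{S}^{n-1}$. As $\Sigma$ is minimal, we may apply the divergence theorem to $\X_p$ on $\Sigma\cap B_R$ and to $\mathbf{Z}$ on $\Sigma\cap(B_\rho\setminus B_R)$. Letting $\rho\to\infty$, we find
$$
(\cosh R-1)F(R)=|\Sigma\cap B_R|+\int_{\Sigma\cap B_R}|\X_p^\perp|^2,\qquad
L(p)-F(R)=\int_{\Sigma\setminus B_R}w(r)\,|\X_p^\perp|^2.
$$
Eliminating $F(R)$ gives \eqref{AreaEqn}.
\end{proof}

\begin{cor}\label{LimitCor}
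The limit in \eqref{DefEqn} exists and equals $-L(p)-E(p)$. If $p\in\Sigma$, then also
\begin{equation}\label{DensityEqn}
L(p)\geq2\pi+\int_\Sigma w(r)\,|\X_p^\perp|^2.
\end{equation}
\end{cor}
\begin{proof}
When $r\geq R$ and $\cosh R\geq2$, one has $(\cosh R-1)w(r)\leq4$. So, by \eqref{FiniteEqn}, the last term of \eqref{AreaEqn} tends to $0$ as $R\to\infty$, and the first claim follows.

For the second, discard the integral over $\Sigma\cap B_R$ in \eqref{AreaEqn}, divide by $\cosh R-1$, and let $R\to0$ through regular values. Since $p\in\Sigma$, the quotient $|\Sigma\cap B_R|/(\cosh R-1)$ tends to $2\pi$, and monotone convergence gives \eqref{DensityEqn}.
\end{proof}

Lemma \ref{BaseLem} confirms that the limit is independent of $p$. Thus \eqref{DeficitEqn} holds for every $p\in\Hn$.

\section{Proof of the main theorem}
It remains to see when $E$ can vanish.

\begin{lem}\label{ConeLem}
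If $E(p)=0$ for some $p\in\Hbar$, then $\Sigma$ is a totally geodesic $\mathbb{H}^2$.
\end{lem}
\begin{proof}
The field $\X_p$ is tangent to $\Sigma$ everywhere. For $\mathbf{Y}$ tangent to $\Sigma$, the right side of \eqref{DerivEqn} is then tangent too, so the second fundamental form satisfies $\mathbf{A}(\X_p,\mathbf{Y})=\mathbf{0}$. A symmetric trace-free form on a two-dimensional space that has a nonzero vector in its kernel is zero. As $\X_p$ vanishes only at $p$, it follows that $\mathbf{A}\equiv\mathbf{0}$, and each component of $\Sigma$ is a complete totally geodesic plane.

Being tangent to $\X_p$, each of these planes contains a geodesic running to $p$, and so has $p$ in its closure. Distinct components of $\Sigma$ have disjoint closures, because $\Sigma'$ is an embedded surface with boundary. Hence there is only one component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
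By \eqref{DensityEqn} and \eqref{DeficitEqn},
$$
\lambda_c[\partial_\infty\Sigma]\geq2\pi\qquad\text{and}\qquad-\lambda_c[\partial_\infty\Sigma]-\mathcal{A}(\Sigma)=\inf_{p\in\Hn}E(p)\geq0.
$$
If $\Sigma$ is a totally geodesic $\mathbb{H}^2$ and $p\in\Sigma$, then $L(p)=2\pi$ and $E(p)=0$. So $\mathcal{A}(\Sigma)=-2\pi$ and equality holds throughout.

Otherwise, Lemma \ref{ConeLem} shows that $E>0$ on all of $\Hbar$. In particular, the integral in \eqref{DensityEqn} is positive for any $p\in\Sigma$, so $\lambda_c[\partial_\infty\Sigma]>2\pi$. Finally, $\X_p(q)$ is continuous in $p$, so Fatou's lemma shows that $E$ is lower semicontinuous on the compact space $\Hbar$. It therefore has a positive minimum, and $-\lambda_c[\partial_\infty\Sigma]>\mathcal{A}(\Sigma)$.
\end{proof}

\appendix
\section{Independence of the base point}\label{BaseApp}
We check that $\mathcal{A}(\Sigma)$ is well defined under our regularity hypothesis. Together with Corollary \ref{LimitCor}, the following lemma recovers the formula of Alexakis and Mazzeo \cite{AM}.

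\begin{lem}\label{BaseLem}
For every $p\in\Hn$,
$$
L(p)+E(p)=2\pi\chi(\Sigma)+\frac12\int_\Sigma|\mathbf{A}|^2.
$$
\end{lem}
\begin{proof}
Work in the model centered at $p$. By the conformal transformation law for mean curvature, minimality of $\Sigma$ reads $\mathbf{H}_E=4\x^\perp/(1-|\x|^2)$, where $\mathbf{H}_E$ is the trace of $\mathbf{A}_E$. So \eqref{FiniteEqn} says that $E(p)=\frac14\int_{\Sigma'}|\mathbf{H}_E|^2\,dA_E$. The curve $\partial\Sigma'$ lies in the unit sphere and has outward conormal $\x$, so its Euclidean geodesic curvature in $\Sigma'$ is $1$. The Gauss--Bonnet formula, which extends to $C^2$ surfaces by approximation, and the Gauss equation now give
$$
L(p)+E(p)=2\pi\chi(\Sigma)+\int_{\Sigma'}\big(\tfrac14|\mathbf{H}_E|^2-K_E\big)\,dA_E=2\pi\chi(\Sigma)+\frac12\int_{\Sigma'}|\mathring{\mathbf{A}}_E|^2\,dA_E,
$$
where $\mathring{\mathbf{A}}_E$ is the trace-free part of $\mathbf{A}_E$. The measure $|\mathring{\mathbf{A}}_E|^2\,dA_E$ is unchanged by conformal changes of the ambient metric, and $\mathbf{A}$ is trace-free. Hence the last integral equals $\int_\Sigma|\mathbf{A}|^2$.
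\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} S. Alexakis and R. Mazzeo, \emph{Renormalized area and properly embedded minimal surfaces in hyperbolic 3-manifolds}, Comm. Math. Phys. \textbf{297} (2010), 621--651.

\bibitem{An} M. T. Anderson, \emph{Complete minimal varieties in hyperbolic space}, Invent. Math. \textbf{69} (1982), 477--494.

\bibitem{B} J. Bernstein, \emph{A sharp isoperimetric property of the renormalized area of a minimal surface in hyperbolic space}, arXiv:2104.13317.

\bibitem{Br} R. L. Bryant, \emph{Surfaces in conformal geometry}, Proc. Sympos. Pure Math. \textbf{48}, Amer. Math. Soc., 1988, 227--240.

\bibitem{CG1} J. Choe and R. Gulliver, \emph{The sharp isoperimetric inequality for minimal surfaces with radially connected boundary in hyperbolic space}, Invent. Math. \textbf{109} (1992), 495--503.

\bibitem{CG2} J. Choe and R. Gulliver, \emph{Isoperimetric inequalities on minimal submanifolds of space forms}, Manuscripta Math. \textbf{77} (1992), 169--189.

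\bibitem{FS} A. Fraser and R. Schoen, \emph{The first Steklov eigenvalue, conformal geometry, and minimal surfaces}, Adv. Math. \textbf{226} (2011), 4011--4030.

\bibitem{GW} C. R. Graham and E. Witten, \emph{Conformal anomaly of submanifold observables in AdS/CFT correspondence}, Nuclear Phys. B \textbf{546} (1999), 52--64.

\bibitem{LY} P. Li and S.-T. Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. \textbf{69} (1982), 269--291.

\bibitem{M} S.-H. Min, \emph{Embeddedness of proper minimal submanifolds in homogeneous spaces}, arXiv:1011.4140.

\bibitem{N} M. T. Nguyen, \emph{Weighted monotonicity theorems and applications to minimal surfaces in $\mathbb{H}^n$ and $S^n$}, arXiv:2105.12625.

\bibitem{PP} B. Palmer and \'A. P\'ampano, \emph{Hyperbolic geometry and the Helfrich functional}.

\bibitem{P} \'A. P\'ampano, \emph{Renormalized area of hypersurfaces in hyperbolic spaces}, arXiv:2603.14055.

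\bibitem{V} A. Volkmann, \emph{A monotonicity formula for free boundary surfaces with respect to the unit ball}, arXiv:1402.4784.

\end{thebibliography}
\end{document}
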